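\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\cp}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Pinched symplectomorphisms]{A maximum principle proof of the Medo\v s--Wang theorem on pinched symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medo\v s and Wang proved that the mean curvature flow carries a sufficiently pinched symplectomorphism of $\cp^n$ to a biholomorphic isometry. We derive this theorem from the maximum principle for a single function, without blow-up analysis, and with a pinching constant in closed form.
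\end{abstract}

\maketitle

\section{Introduction}

The graph of a symplectomorphism of a K\"ahler--Einstein manifold $(M,g,\omega)$ is Lagrangian in $(M\times M,\pi_1^*\omega-\pi_2^*\omega)$, where $\pi_1,\pi_2$ are the projections, and it stays Lagrangian when it moves by mean curvature \cite{sm1}. For as long as it also stays a graph, the motion is a symplectic isotopy. Wang \cite{wa4} asked whether this flow exists for all time and converges. Medo\v s and Wang \cite{mw} showed that it does on $\cp^n$, with the Fubini--Study metric $g$, under the following condition.

\begin{dfn}[\cite{mw}]
For $\Lambda\ge1$, we call a symplectomorphism $f$ of $\cp^n$ $\Lambda$-pinched when $\Lambda^{-2}g\le f^*g\le\Lambda^2g$.
\end{dfn}

This article gives a short proof of their theorem, in the following form.

\begin{thm}\label{main}
Let $n\ge1$, and let $f$ be a $\Lambda$-pinched symplectomorphism of $\cp^n$ with
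\[
\Lambda<\Lambda(n):=\left(\frac{\sqrt{3n}+1}{\sqrt{3n}-1}\right)^{1/2}.
\]
Let $\Sigma_t\subset\cp^n\times\cp^n$ be the mean curvature flow starting from the graph of $f$. Then:

1) The flow is defined and smooth for $0\le t<\infty$.

2) Every $\Sigma_t$ is the graph of a symplectomorphism $f_t$.

3) As $t\to\infty$, the maps $f_t$ converge in $C^\infty$ to a biholomorphic isometry.
\end{thm}

\begin{cor}
Every such $f$ is symplectically isotopic to a biholomorphic isometry.
\end{cor}

The Appendix, which is not needed for Theorem~\ref{main}, shows that $\sqrt{3n}$ may be replaced by $\frac32\sqrt n$. The resulting constant is larger than the one produced in \cite{mw} for every $n\ge2$. For $n=1$, Wang \cite{wa2,wa5} had shown earlier that no pinching is necessary, which gives Smale's theorem on the diffeomorphisms of $S^2$; we do not reprove that result. For $n=2$, the Corollary holds without pinching by Gromov \cite{gr}.

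The proof in \cite{mw} follows the method of \cite{wa3}. It shows that the Jacobian $*\Omega$ of $\pi_1|_{\Sigma_t}$ stays positive, using a term-by-term analysis of a quadratic form. It then excludes singularities by Huisken's monotonicity formula, a blow-up and White's regularity theorem. Two further comparison arguments control $f_t^*g$ and the second fundamental form $\II$ at large times, and Simon's convergence theorem supplies the limit. Lu and Xiao \cite{lx} follow the same scheme on other Hermitian symmetric spaces. Stability results under different hypotheses are found in \cite{li,lt}.

We work instead with the restriction $S$ of $\pi_1^*g-\pi_2^*g$ to $\Sigma_t$. Its squared norm $u$ vanishes identically on a graph exactly when the map is an isometry. There are three steps.

Step 1. We show that $\heat u\le-(\frac83-4u)|\II|^2-u$ where $u<1$. The point is that $S$ is the real part of a parallel Hermitian involution. The positivity of the relevant quadratic form then comes down to the fact that two out of any three signs agree. (See \S2.1 and \S3.1.)

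Step 2. We show that $u+\delta|\II|^2$ decays like $e^{-t}$ from time zero. The small number $\delta$ is chosen after $f$, so no assumption on the initial curvature is needed. (See \S3.2.)

Step 3. We read off the three conclusions from this one estimate. In particular, the speed is integrable in time, so the limit exists. (See \S3.3.)

Several ingredients come from earlier work. The tensor $S$ and its evolution were used by Tsui and Wang \cite{tw} for area-decreasing maps. Lemma~\ref{signs} at $S=0$ and the curvature term in Proposition~\ref{evolution} are the counterparts of \cite[Lemma 4 and Corollary 3]{mw}. Combining $|\II|^2$ with a first-order quantity is Bernstein's technique, used for the mean curvature flow by Ecker and Huisken \cite{eh}, Wang \cite[Proposition 7.2]{wa1} and Smoczyk \cite{sm2}. It also appears in \cite[\S3.4]{mw}, but only after long-time existence has been established. Our proof uses no result of \cite{mw}. About the flow it assumes only the general facts (A), (B), (C) of \S2.2.

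\section{Preliminaries}

Let $M=\cp^n$. Rescaling $g$ does not affect the theorem, so we take the holomorphic sectional curvature to be $1$:
\begin{equation}\label{fs}
g(R^M(x,y)y,x)=\tfrac14\bigl(|x|^2|y|^2-g(x,y)^2+3g(x,Jy)^2\bigr).
\end{equation}
With the product metric $\langle\cdot,\cdot\rangle$ and the complex structure $\J=J\oplus(-J)$, the manifold $N=M\times M$ is K\"ahler--Einstein. We write $D$ for its connection and $R$ for its curvature. Indices run from $1$ to $2n$, and all tensor norms are Hilbert--Schmidt norms.

\subsection{Linear algebra of Lagrangian subspaces}

The endomorphism $P(x,y)=(x,-y)$ of $TN$ is parallel and commutes with $\J$. It is a Hermitian involution of complex trace $n-n=0$.

Let $V\subset T_pN$ be a Lagrangian subspace. We identify $T_pN=V\oplus\J V$ with $V\otimes\mathbb C$, so that $\J$ is multiplication by $\sqrt{-1}$, and write
\[
P=S+\ii T,\qquad u=|S|^2,
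\]
where $S,T$ are real endomorphisms of $V$. Then $S$ is symmetric, $T$ is skew-symmetric, and
\begin{equation}\label{ST}
S^2-T^2=1,\qquad ST=-TS,\qquad \tr S=0.
\end{equation}
Take an orthonormal basis of $V$ with $Se_j=s_je_j$. By \eqref{ST}, $|Te_j|^2=1-s_j^2$ and $STe_j=-s_jTe_j$. If $u<1$, then $Te_j\ne0$, so $-s_j$ is also an eigenvalue of $S$. Hence
\begin{equation}\label{half}
s_j^2\le u/2\quad\text{whenever }u<1.
\end{equation}

For a symmetric trilinear form $h$ on $V$, let $h_k$ be the symmetric matrix $(h_{ijk})_{i,j}$, and set
\[
q(h)=\sum_k\bigl(|[h_k,T]|^2-|[h_k,S]|^2\bigr).
\]
The next lemma uses only that $P$ is a Hermitian involution.

\begin{lem}\label{signs}
$\displaystyle q(h)\ge\frac43\sum_{i,j,k}(1-s_i^2-s_j^2-s_k^2)\,h_{ijk}^2$.
\end{lem}

\begin{proof}
Extend $h$ complex-trilinearly and put
\[
B(X,Y,Z)=h(PX,Y,Z)+h(X,PY,Z).
\]
We compute $|B|^2$ in two unitary bases. In the basis $(e_j)$, the matrix of $B(\cdot,\cdot,e_k)$ is $Sh_k+h_kS+\ii[h_k,T]$. The parallelogram law gives $|Sh_k+h_kS|^2=4|Sh_k|^2-|[h_k,S]|^2$, so
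\[
|B|^2=q(h)+4\sum_{i,j,k}s_i^2h_{ijk}^2=q(h)+\frac43\sum_{i,j,k}(s_i^2+s_j^2+s_k^2)h_{ijk}^2.
\]
In a unitary basis with $Pv_a=\epsilon_av_a$, $\epsilon_a=\pm1$, the components of $B$ are $(\epsilon_a+\epsilon_b)h(v_a,v_b,v_c)$. By the symmetry of $h$,
\[
|B|^2=\frac13\sum_{a,b,c}\bigl[(\epsilon_a+\epsilon_b)^2+(\epsilon_b+\epsilon_c)^2+(\epsilon_c+\epsilon_a)^2\bigr]\,|h(v_a,v_b,v_c)|^2.
\]
Two of the three signs agree, so each bracket is at least $4$. Thus $|B|^2\ge\frac43|h|^2$.
\end{proof}

\subsection{Graphs of symplectomorphisms and their flow}

On the graph of $f$, the endomorphism $S$ represents $g-f^*g$ with respect to the induced metric $g+f^*g$. If $\lambda_j$ are the singular values of $df$, it follows that
\begin{equation}\label{singular}
s_j=\frac{1-\lambda_j^2}{1+\lambda_j^2}.
\end{equation}
The hypothesis of Theorem~\ref{main} therefore gives
\begin{equation}\label{initial}
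\max_{\Sigma_0}u\le2n\left(\frac{\Lambda^2-1}{\Lambda^2+1}\right)^2<\frac23.
\end{equation}
This is the only use we make of the pinching.

We recall three standard facts about the mean curvature flow $\partial_tF=H$ of a closed submanifold of a closed Riemannian manifold.

(A) There is a unique smooth solution on a maximal interval $[0,t_*)$. If $|\II|$ is bounded on this interval, then $t_*=\infty$ and each $|\nabla^m\II|$ is bounded uniformly in time. See \cite[\S3]{sm3}; for the uniform bounds, apply \cite[Theorem 3.2]{cy} on time intervals of length one.

(B) If the ambient manifold is K\"ahler--Einstein, a Lagrangian submanifold remains Lagrangian \cite{sm1}, \cite[\S4.2]{sm3}.

(C) If $h_k$ are the shape operators in an orthonormal normal frame, then
\begin{align*}
\heat|\II|^2={}&-2|\nabla\II|^2+2\sum_{k,l}\bigl(\langle h_k,h_l\rangle^2+|[h_k,h_l]|^2\bigr)\\
&+R*\II*\II+DR*\II,
\end{align*}
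where $*$ denotes universal linear combinations of contractions \cite[\S7]{wa1}.

From now on $F_t:M\to N$ is the flow of the graph of $f$. By (B), \S2.1 applies to every tangent space of $\Sigma_t$. As on any Lagrangian submanifold, the tensor $h_{ijk}=\langle\II(e_i,e_j),\J e_k\rangle$ is symmetric, and $|h|=|\II|$.

In (C), choose the normal frame so that the matrix $\langle h_k,h_l\rangle$ is diagonal. Diagonalizing $h_k$ shows that $|[h_k,h_l]|^2\le2|h_k|^2|h_l|^2$, so the sum over $k,l$ is at most $2|\II|^4$. Since $DR=0$ on $N$, we obtain Simons' inequality
\begin{equation}\label{simons}
\heat|\II|^2\le4|\II|^4+K|\II|^2,\qquad K=K(n)>0.
\end{equation}

\section{Proof of Theorem 1}

\subsection{Evolution of $u$}

\begin{pro}\label{evolution}
Along the flow,
\begin{equation}\label{exact}
\heat u=-2q(h)-2\sum_js_j^2(1-s_j^2).
\end{equation}
In particular, wherever $u<1$,
\begin{equation}\label{uineq}
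\heat u\le-\bigl(\tfrac83-4u\bigr)|\II|^2-u.
\end{equation}
\end{pro}

\begin{proof}
Let $\nabla$ be the metric connection on $T\Sigma_t$ obtained by projecting $D$, in the time direction as well as the space directions. Extend it complex-linearly to $F^*TN=T\Sigma_t\otimes\mathbb C$; on $\J T\Sigma_t$ it is the normal connection. Then
\[
D_k=\nabla_k+\ii h_k,\qquad D_t=\nabla_t+\ii b,
\]
where $\J bX=\nabla_XH$, because $D_t\partial_jF=D_jH$ in local coordinates. The equation $DP=0$ becomes
\[
\nabla_kP=-\ii[h_k,P],\qquad\nabla_tP=-\ii[b,P].
\]
Taking the divergence of the first identity and subtracting it from the second gives
\[
(\nabla_t-\Delta)P=\sum_k[h_k,[h_k,P]]-\ii[r,P],\qquad r=b-\sum_k(\nabla_kh)_k.
\]
By the Codazzi equation, $\J rX=\sum_k(R(X,e_k)e_k)^\perp$. The real parts of these identities are
\[
\nabla_kS=[h_k,T],\qquad(\nabla_t-\Delta)S=\sum_k[h_k,[h_k,S]]+[r,T].
\]
We have $\tr(S[h_k,[h_k,S]])=|[h_k,S]|^2$, and $\tr(S[r,T])=-2\tr(STr)$ by \eqref{ST}. Therefore
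\begin{equation}\label{general}
\begin{split}
\heat u&=2\langle S,(\nabla_t-\Delta)S\rangle-2|\nabla S|^2\\
&=-2q(h)+4\sum_js_j\langle re_j,Te_j\rangle.
\end{split}
\end{equation}

To evaluate the last term, write $e_j=(x_j,y_j)$ and $T_{kj}=\langle Te_j,e_k\rangle$. The projections onto the two factors are $\frac12(1\pm P)$, so
\begin{equation}\label{gram}
\begin{gathered}
g(x_j,x_k)=\tfrac12(1+s_j)\delta_{jk},\qquad g(y_j,y_k)=\tfrac12(1-s_j)\delta_{jk},\\
g(x_j,Jx_k)=g(y_j,Jy_k)=\tfrac12T_{kj}.
\end{gathered}
\end{equation}
Also $\J Te_j=Pe_j-s_je_j=\bigl((1-s_j)x_j,-(1+s_j)y_j\bigr)$. For $k\ne j$, formula \eqref{fs} now gives
\begin{align*}
16\langle R(e_j,e_k)e_k,\J Te_j\rangle
&=(1-s_j)\bigl[(1+s_j)(1+s_k)+3T_{kj}^2\bigr]\\
&\quad-(1+s_j)\bigl[(1-s_j)(1-s_k)+3T_{kj}^2\bigr]\\
&=2(1-s_j^2)s_k-6s_jT_{kj}^2.
\end{align*}
By \eqref{ST}, $\sum_{k\ne j}s_k=-s_j$ and $\sum_{k\ne j}T_{kj}^2=1-s_j^2$. Summing over $k\neq j$, we find $\langle re_j,Te_j\rangle=-\frac12s_j(1-s_j^2)$, and \eqref{general} becomes \eqref{exact}.

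If $u<1$, Lemma~\ref{signs} and \eqref{half} give $q(h)\ge(\frac43-2u)|\II|^2$ and $1-s_j^2\ge\frac12$. This proves \eqref{uineq}.
\end{proof}

\subsection{Decay of $u$ and of the second fundamental form}

\begin{pro}\label{decay}
If $\max_{\Sigma_0}u<\frac23$, there is a $\delta>0$ such that
\[
u+\delta|\II|^2\le\tfrac23e^{-t}\qquad\text{for all }t\in[0,t_*).
\]
\end{pro}

\begin{proof}
Put $w=u+\delta|\II|^2$ and $c=\frac23-\frac14(K+1)\delta$. Since $\Sigma_0$ is compact, we can fix $\delta>0$ so small that $w_0:=\max_{\Sigma_0}w<c$. Wherever $w\le c$, inequalities \eqref{uineq} and \eqref{simons} give
\[
\heat w\le-\bigl(\tfrac83-4w-K\delta\bigr)|\II|^2-u\le-\delta|\II|^2-u=-w.
\]
By the maximum principle, $w\le w_0e^{-t}$ on any interval $[0,t_1]$ on which $w\le c$. As $w_0<c$, there can be no first time at which $\max w=c$. Hence $w\le w_0e^{-t}$ on all of $[0,t_*)$.
\end{proof}

\subsection{Long-time existence and convergence}

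By \eqref{initial}, Proposition~\ref{decay} applies. It bounds $|\II|$, so $t_*=\infty$ by (A). This is 1).

By \eqref{half}, $s_j^2\le\frac13e^{-t}$. By \eqref{gram}, the maps $\phi_t=\pi_1\circ F_t$ and $\psi_t=\pi_2\circ F_t$ are then local diffeomorphisms, and their differentials and inverse differentials are uniformly bounded with respect to the induced metric. Since $M$ is compact and simply connected, both maps are diffeomorphisms. Thus $\Sigma_t$ is the graph of the diffeomorphism $f_t$ determined by
\begin{equation}\label{graph}
f_t\circ\phi_t=\psi_t,
\end{equation}
and $f_t$ is symplectic because $\Sigma_t$ is Lagrangian. This is 2).

Differentiating \eqref{graph} in time gives
\[
(\partial_tf_t)\circ\phi_t=d\pi_2(H)-df_t(d\pi_1(H)).
\]
By Proposition~\ref{decay}, $|\partial_tf_t|\le Ce^{-t/2}$, so $f_t$ converges uniformly to a map $f_\infty$.

Next, $\nabla d\phi_t=d\pi_1(\II)$ and $\nabla d\psi_t=d\pi_2(\II)$. By (A), each covariant derivative of $d\phi_t$ and $d\psi_t$ is therefore bounded uniformly in $t$. Differentiating \eqref{graph} $m+1$ times in space expresses $(\nabla^mdf_t)(d\phi_t,\dots,d\phi_t)$ in terms of these derivatives and lower derivatives of $f_t$. By induction, each $\nabla^mdf_t$ is bounded uniformly in $t$. The Arzel\`a--Ascoli theorem now shows that $f_t\to f_\infty$ in $C^\infty$.

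In the limit $f_\infty^*\omega=\omega$, and $f_\infty^*g=g$ by \eqref{singular}, since $s_j\to0$. Hence $df_\infty$ commutes with $J$. As a local isometry of the compact simply connected manifold $M$, the map $f_\infty$ is a diffeomorphism, and so a biholomorphic isometry. This is 3), and Theorem~\ref{main} is proved. \qed

\section{Appendix}

\subsection{A larger pinching constant}

\begin{pro}\label{better}
The conclusions of Theorem~\ref{main} hold whenever $\max_{\Sigma_0}u<\frac89$. In particular, they hold if $\Lambda^2<(3\sqrt n+2)/(3\sqrt n-2)$.
\end{pro}

\begin{proof}
We first show that $q(h)\ge\frac43(1-u)|h|^2$ when $u<1$. By \eqref{ST}, $V$ is an orthogonal sum of planes $V_a=\operatorname{span}(e,Te)$, with $e$ an eigenvector of $S$. On such a plane $S=\operatorname{diag}(s,-s)$ and $T=\sqrt{1-s^2}\,I$, where $I$ is a rotation by a right angle. The commutators defining $q$ preserve each block $V_a\otimes V_b\otimes V_c$. It is therefore enough to treat two cases.

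If $h$ has no component in any $V_a^{\otimes3}$, then $s_i^2+s_j^2+s_k^2\le u$ for each nonzero $h_{ijk}$, and Lemma~\ref{signs} gives the claim. If $h\in V_a^{\otimes3}$, then in the above basis of $V_a$ we have $|[h_k,S]|^2=8s^2h_{12k}^2\le s^2|[h_k,I]|^2$. Lemma~\ref{signs}, applied to the involution $\ii I$, then gives
\[
q(h)\ge(1-2s^2)\sum_k|[h_k,I]|^2\ge\tfrac43(1-u)|h|^2.
\]

Li and Li \cite[Theorem 1]{ll} proved that real symmetric matrices satisfy
\[
\sum_{k,l}\bigl(\langle h_k,h_l\rangle^2+|[h_k,h_l]|^2\bigr)\le\frac32\Bigl(\sum_k|h_k|^2\Bigr)^2.
\]
This replaces the coefficient $4$ in \eqref{simons} by $3$. Where $u<1$, the two improvements yield
\[
\heat w\le-\bigl(\tfrac83-3w-K\delta\bigr)|\II|^2-u.
\]
Taking $c=\frac89-\frac13(K+1)\delta$ in \S3.2, we get $w\le\frac89e^{-t}$. Then \S3.3 applies, with $s_j^2\le\frac49e^{-t}$.
\end{proof}

\subsection{Comparison with the original constant}

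Put $\tau(\Lambda)=(\Lambda^2-1)/(\Lambda^2+1)$, so that Proposition~\ref{better} covers the range $n\tau(\Lambda)^2<\frac49$. The constant $\Lambda_1$ of \cite[Corollary 5]{mw} is determined by
\[
1-\tau(\Lambda_1)^2=(1+\mu/4)^{-1/n},\qquad\mu=(\Lambda_0-\Lambda_0^{-1})^2.
\]
Here $\Lambda_0$ has the property that the form
\[
Q=|h|^2-2\sum_k\sum_{i<j}(-1)^{i+j}\lambda_i\lambda_j(h_{i'ik}h_{j'jk}-h_{i'jk}h_{j'ik})
\]
is nonnegative when $\Lambda_0^{-1}\le\lambda_i\le\Lambda_0$ and $\lambda_i\lambda_{i'}=1$, where $i'=i+(-1)^{i+1}$.

For $n=2$, \cite[Remark 2]{mw} gives $\mu=\frac{12}5$, so $2\tau(\Lambda_1)^2=2-\sqrt{5/2}<\frac49$.

For $n\ge3$, take $\lambda_i=\lambda$ for all odd $i$. Let the nonzero entries of $h$, up to permutation, be $h_{2ii'}=1$ for odd $i$ and $h_{1i'i'}=-1$ for odd $i\ge3$. Then
\[
Q=7n-2-(n-1)(n+2)(\lambda-\lambda^{-1})^2.
\]
Hence $\mu\le\frac{7n-2}{(n-1)(n+2)}<2$, and $n\tau(\Lambda_1)^2\le\log(1+\mu/4)<\log\frac32<\frac49$.

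So the constant of Proposition~\ref{better} exceeds $\Lambda_1$ for all $n\ge2$. The same bounds show that $\Lambda_1-1=O(n^{-1})$, whereas $\Lambda(n)-1$ is of order $n^{-1/2}$.

\end{document}
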